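\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\vareps}{\varepsilon}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Sym}{Sym}

\title[The conjugacy problem in twin building lattices]{Twin building lattices with trivial commutation relations have solvable conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the simultaneous conjugacy problem, with an exponential bound on conjugators, in all twin building lattices with trivial commutation relations. Without that hypothesis, the conjugacy problem can be unsolvable even though the word problem is solvable.
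\end{abstract}

\maketitle

The conjugacy problem of a group acting properly and cocompactly on a CAT(0) space is solved by a pigeonhole argument along a geodesic \cite[III.$\Gamma$.1]{BH}. That argument fails for a non-uniform lattice, because the geodesic may spend most of its time far from the orbit. We repair it for a large class of twin building lattices. Say that such a lattice has \textbf{trivial commutation relations} if the root groups attached to two distinct roots commute whenever these roots form a prenilpotent pair.

\begin{thm}\label{thm:main}
A twin building lattice with trivial commutation relations has solvable conjugacy problem. More generally, there is an algorithm deciding whether two finite tuples of its elements are simultaneously conjugate.
\end{thm}

This applies to every split Kac--Moody group over a finite field whose generalized Cartan matrix has no entry equal to $-1$.\footnote{By \cite{Morita} and \cite[Proposition~1]{BP}, a non-trivial commutator requires two real roots with Cartan integer $\pm1$. If no entry equals $-1$, induction on the height of a positive real root $\beta$ shows that the numbers $v_s=\langle\beta,\alpha_s^\vee\rangle$ are never $\pm1$, and that $v_t\leq -v_s$ whenever $v_s>0$ and $s,t$ do not commute.} It also applies to the groups of R\'emy--Ronan \cite{RR}, in which several ground fields are mixed. The hypothesis forces the Weyl group to be right-angled, and every right-angled Coxeter group occurs. In particular the buildings may have any dimension and need not be hyperbolic.

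The usual methods are not available for these groups. In irreducible type of rank at least~$3$ and over large enough fields, the Kac--Moody groups above are virtually simple modulo their centre \cite{CR09}. Thus neither finite quotients nor the arithmetic algorithms of Grunewald--Segal \cite{GS} can be used. Caprace, Dahmani and Guirardel \cite{CDG} proved that twin building lattices have no asymptotic cut-points, which rules out the relatively hyperbolic approach of \cite{Bumagin}. Their proof builds paths of opposite pairs of chambers by steering the two halves of the twin building separately. We also build paths close to the set of opposite pairs, but under a different constraint: a given tuple of group elements must have small displacement along the whole path. The outcome is an exponential bound on the \textbf{conjugator length}, stated as Theorem~\ref{thm:length} below.

Some hypothesis on the commutators is needed.

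\begin{thm}\label{thm:unsolvable}
There is a twin building lattice, acting on a product of two trivalent trees, whose word problem is solvable and whose conjugacy problem is not.
\end{thm}

We do not settle the case of Kac--Moody groups with non-trivial commutation relations, which includes the irreducible $2$-spherical ones. Nor do we know whether the exponential bound is always attained.

\medskip
In what follows, $(W,S)$ is a right-angled Coxeter system of finite rank, and roots are half-spaces of its Cayley graph. By a twin building lattice we mean a group $\Gamma$ with a root group datum $(U_\alpha)$ of type $(W,S)$ whose root groups and torus $T$ are finite. Such a group has finite covolume once the root groups are large enough, but this will play no role. As usual $N/T=W$, and $U_s$ is the root group of the simple root $\alpha_s$.

We use the following facts from \cite[Chapter~8]{AB}. Let $X_+$ and $X_-$ be the two buildings, and let $a_+,a_-$ be the chambers of the standard twin apartment labelled by $a\in W$. Every pair of chambers in $X_+\times X_-$ is $\Gamma$-equivalent to a pair $(a_+,b_-)$, which is unique up to the action of $N$. The stabilizer of $(a_+,b_-)$ is the product of $T$ with the groups $U_\alpha$, where $\alpha$ runs over
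$$\Phi(a,b)=\{\alpha \mid a\in\alpha,\ b\notin\alpha\}.$$
If $a\in\alpha$ and $as\notin\alpha$, then $U_\alpha$ acts simply transitively on the chambers other than $a_+$ in the $s$-panel of $a_+$. The same holds in $X_-$, with $U_{-\alpha}$ in place of $U_\alpha$.

\subsection*{A remark on the word problem}

The group $N$ is an extension of a finite group by $W$, so one can compute in it. A \textbf{root element} will be specified in the form $nun\inv$ with $n\in N$ and $u\in U_s$. The stabilizer of $\alpha_s$ in $W$ is generated by a subset of $S$, so one can pass effectively between two such descriptions of the same root group.

\begin{lem}\label{lem:word}
Assume that some algorithm, given root elements attached to a prenilpotent pair of distinct roots $\alpha,\beta$, writes their commutator as a product of root elements attached to the open interval $(\alpha,\beta)$. Then $\Gamma$ has solvable word problem.
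\end{lem}

\begin{proof}
Call a word \emph{positive} if its letters lie in positive root groups. Let $n_s\in N$ lift $s\in S$. We claim that, given a positive word $p$, one can compute $u_0\in U_s$ and a positive word $p'$ such that $pn_s=u_0n_sp'$.

After collecting the letters from $U_s$ on the left, it suffices to write $n_s\inv vyv\inv n_s$ as a positive word, where $v\in U_s$ and $y\in U_\beta$ for a positive root $\beta\neq\alpha_s$. We may assume $v\neq1$. If $\{\alpha_s,\beta\}$ is prenilpotent, then $vyv\inv$ expands over positive roots different from $\alpha_s$, and $s$ keeps these positive. Otherwise $-\alpha_s\subsetneq\beta$. Write $v=v'mv''$ with $v',v''\in U_{-\alpha_s}$ and $m\in n_sT$. Then $v''y(v'')\inv$ expands over roots strictly containing $-\alpha_s$, and these are positive. Since $n_s\inv v'm\in U_sT$, the claim follows.

We can now rewrite any word in the form $unp$, where $n\in N$ lifts some $w\in W$, the word $u$ involves only roots of $\Phi(1,w)$, and $p$ is positive. Right multiplication by $T$ or $U_s$ clearly preserves this form. Consider $unpn_s=unu_0n_sp'$, and let $n'$ lift the shorter element $w'$ of $\{w,ws\}$. The commutation relations bring this product to the form $u'n'lp'$, where $u'$ involves only roots of $\Phi(1,w')$ and $l$ lies in the finite group $TU_s\cup U_sn_sTU_s$. This gives the required form again.

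By the Bruhat decomposition, $unp$ lies in the subgroup $U_+$ generated by the positive root groups if and only if $n=1$. Membership in $U_-$ is decided in the same way, and $U_+\cap U_-=1$.
\end{proof}

\subsection*{A twin tree lattice with unsolvable conjugacy problem}

The example belongs to the family of trivalent twin trees constructed by Tits \cite{Tits}; see also \cite{Bischof}.

\begin{proof}[Proof of Theorem~\ref{thm:unsolvable}]
Let $f\colon\NN\to\NN$ be a computable function whose image is not recursive, and set $m_k=k+1+f(0)+\dots+f(k)$. Let $\Delta$ be generated by involutions $x_j$, $j\in\ZZ$, subject to
$$[x_{2i},x_{2i+2m_k}]=x_{2i+2f(k)+1}\qquad (i\in\ZZ,\ k\in\NN),$$
all other pairs of generators commuting. This is the central extension, given by a bilinear cocycle, of the $\FF_2$-vector space based on the even generators by the one based on the odd generators. Every element is uniquely an increasing product of generators, and $x_j\mapsto x_{j+2}$ is an automorphism.

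We recall how the lattice is obtained. Let $\Delta_i=\langle x_j\mid j\geq i\rangle$, and let $\Delta'_i$ be a copy of it with generators $y_j$. Let $L_0=\langle x_0,s_0\rangle$ and $L_1=\langle y_1,s_1\rangle$ be copies of $\Sym(3)$, each generated by two involutions. The amalgams $L_0*_{\langle x_0\rangle}\Delta_0$ and $L_1*_{\langle y_1\rangle}\Delta'_1$ contain, with index~$3$, the free products $\Delta_0*s_0\Delta_1s_0$ and $\Delta'_1*s_1\Delta'_2s_1$. Let $\Gamma$ be obtained by amalgamating along these subgroups, via
$$x_j=s_1y_{j+2}s_1\quad(j\geq0),\qquad s_0x_js_0=y_j\quad(j\geq1).$$
Then $\tau=s_0s_1$ conjugates $x_j$ to $x_{j+2}$, so the conjugates of $\Delta_0$ under $\langle\tau\rangle$ exhaust a copy of $\Delta$. The conjugates of $\langle x_0\rangle$ and $\langle y_1\rangle$ under $\langle s_0,s_1\rangle$ form a root group datum of infinite dihedral type. Indeed, the root groups of a prenilpotent pair are conjugate to some $\langle x_i\rangle,\langle x_j\rangle$; the rank one groups are $L_0$ and $L_1$; and the positive root groups generate the amalgamated subgroup, which meets $L_0$ and $L_1$ in $\langle x_0\rangle$ and $\langle y_1\rangle$. The sequence $(m_k)$ is increasing and computable, so $\Gamma$ has solvable word problem by Lemma~\ref{lem:word}.

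The group $\Delta$ fixes an end $\xi_\vareps$ of the tree $X_\vareps$, and every edge of $X_\vareps$ is $\Delta$-equivalent to an edge of the standard apartment. The stabilizer of such an edge in $\Delta$ is generated by the $x_j$ with $j\geq i$ (if $\vareps=+$) or $j\leq i$ (if $\vareps=-$), where $i$ records the position of the edge. Let $u$ be the product of $x_0$ with some odd generators. All its $\Delta$-conjugates involve $x_0$. Hence the fixed edges of $u$ lie in a horoball centred at $\xi_\vareps$, and $u$ fixes no other end.

Suppose that $\gamma\in\Gamma$ conjugates $x_0$ to $x_0x_{2n+1}$, where $n\geq0$. Then $\gamma$ fixes $\xi_+$ and $\xi_-$. For some $j$, the element $\tau^{-j}\gamma$ fixes a ray to $\xi_+$ pointwise. As it preserves the codistance, it also fixes a ray to $\xi_-$ pointwise. Hence $\tau^{-j}\gamma\in T\Delta$. The torus $T$ centralizes $\Delta$, because the root groups have order~$2$. Reducing modulo the odd generators gives $j=0$. Thus $x_0$ and $x_0x_{2n+1}$ are conjugate in $\Gamma$ if and only if they are conjugate in $\Delta$.

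The commutators $[x_0,\delta]$ with $\delta\in\Delta$ form the group generated by the elements $x_{2f(k)+1}$ and $x_{2f(k)+1-2m_k}$, and the latter have negative index. Therefore $x_0$ is conjugate to $x_0x_{2n+1}$ if and only if $n$ lies in the image of $f$.
\end{proof}

\subsection*{Wings and displacement}

We view $X=X_+\times X_-$ as a right-angled building of type $W\times W$, with gallery distance $d$. Thus one step of a gallery changes one coordinate. A \textbf{hyperplane} is a class of panels for the equivalence relation generated by opposition in spherical residues of rank two. The hyperplanes of $X$ are those of $X_+$ together with those of $X_-$. The following facts are standard; see \cite{Caprace} or \cite{Genevois}.

\begin{itemize}
\item A hyperplane $H$ partitions the chambers into convex sets, called its \textbf{wings}. Each panel of $H$ has exactly one chamber in each wing, and every other panel lies in a single wing. The distance $d(p,q)$ is the cardinality of the set $\HH(p,q)$ of hyperplanes separating $p$ from $q$.
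\item Two distinct hyperplanes \textbf{cross} if they have panels in a common spherical residue of rank two. Hyperplanes of the same type never cross. If $H$ and $H'$ do not cross, then the panels of $H'$ lie in a single wing $O$ of $H$, those of $H$ lie in a single wing $O'$ of $H'$, and $O\cup O'=X$.
\item The wing containing $p$ is called the $p$-wing. Order $\HH(p,q)$ by inclusion of $p$-wings. Two of its elements are comparable if and only if they do not cross. The map $z\mapsto\HH(p,z)$ is a bijection from the union $I(p,q)$ of all minimal galleries from $p$ to $q$ onto the set of down-sets of $\HH(p,q)$.
\end{itemize}

Let $g\in\Gamma$. A hyperplane of $\HH(p,q)$ is called \textbf{$g$-fixed} if $g$ stabilizes both its $p$-wing and its $q$-wing. A chamber $p$ is called \textbf{$g$-taut} if no neighbour $p'$ of $p$ satisfies $d(p',gp')<d(p,gp)$. Every chamber $p$ lies within distance $d(p,gp)$ of a $g$-taut one. Part~(ii) below is a variant of Haglund's argument for isometries of cube complexes \cite{Haglund}.

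\begin{lem}\label{lem:wings}
Let $g\in\Gamma$ and let $p,q$ be chambers of $X$.
\begin{enumerate}
\item[(i)] If $z\in I(p,q)$, then $d(z,gz)\leq 2d(p,gp)+2d(q,gq)$.
\item[(ii)] If $p$ is $g$-taut and $H$ separates $p$ from both $gp$ and $g\inv p$, then $gH=H$ and $g$ stabilizes no wing of $H$.
\item[(iii)] If $H'<H<H''$ in $\HH(p,q)$ and $H',H''$ are $g$-fixed, then so is $H$.
\item[(iv)] If all hyperplanes of $\HH(p,q)$ are $g$-fixed, then $d(p,gp)=d(q,gq)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Set $\mathcal E=\HH(p,gp)\cup\HH(q,gq)$, and let $H\notin\mathcal E$ separate $z$ from $gz$. Since wings are convex, $H$ separates $\{p,gp\}$ from $\{q,gq\}$. Its $p$-wing $O$ contains exactly one of $z$ and $gz$. So $z$ lies in exactly one of $O$ and $g\inv O$.

Follow the sequence $H,g\inv H,g^{-2}H,\dots$ up to its first term in $\mathcal E$. All these terms lie in $\HH(p,q)$, and their $p$-wings are $O,g\inv O,g^{-2}O,\dots$. The first two wings are distinct and of the same type, hence nested. The sequence of wings is therefore strictly monotone, and so it does stop, at some $H^*\in\mathcal E$. Along a monotone sequence of wings, the property of containing $z$ changes at most once. Hence the map $H\mapsto H^*$ is injective, and $d(z,gz)\leq2|\mathcal E|$.

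(ii) Let $H'\leq H$ be minimal in $\HH(p,gp)$. Then $H'$ has a panel containing $p$, and it also separates $p$ from both $gp$ and $g\inv p$. Thus $H'$ and $gH'$ belong to $\HH(p,gp)$. Replacing $p$ by a neighbour $p'$ across $H'$ does not affect whether any other hyperplane separates the chamber from its image.

If $gH'\neq H'$, choose $p'$ in the $gp$-wing of $H'$. Then $H'$ does not separate $p'$ from $gp'$, which contradicts tautness. So $gH'=H'$. If $g$ stabilized a wing of $H'$, choosing $p'$ in that wing would give the same contradiction.

It remains to see that $H'=H$. Otherwise $gp$, $g\inv p$ and the panels of $H$ all lie in one wing $O$ of $H'$. The panels of $gH$ then lie in $gO$, which is the $p$-wing of $H'$. A minimal gallery from $p$ to $gp$ that starts by crossing $H'$ therefore never crosses $gH$. This is absurd, since $gH$ separates $gp$ from $p$.

(iii) Consider the hyperplanes of the same type as $H$ which separate the $p$-wing of $H'$ from the $q$-wing of $H''$. They form a finite chain containing $H$, and $g$ preserves this chain and its order. Hence $g$ stabilizes each of them, together with its $p$-wing and its $q$-wing.

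(iv) Here $\HH(gp,gq)=\HH(p,q)$. A hyperplane in this set separates neither $p$ from $gp$ nor $q$ from $gq$. Any other hyperplane separates $p$ from $gp$ if and only if it separates $q$ from $gq$.
\end{proof}

\subsection*{The root subgroups fixing a chamber}

From now on $\Gamma$ has trivial commutation relations. A \textbf{root subgroup} is a conjugate $U$ of some $U_\alpha$. Its set of fixed chambers in $X_\vareps$ is convex and is denoted by $\Fix_\vareps(U)$. For a chamber $z$ of $X$, let $\UU(z)$ be the set of root subgroups fixing $z$, and let $\dep(z)=|\UU(z)|$. We write $U\prec U'$ if the pair $(U,U')$ is conjugate to a pair $(U_\alpha,U_\beta)$ with $\alpha\subsetneq\beta$.

\begin{lem}\label{lem:roots}
The following hold.
\begin{enumerate}
\item[(i)] If $z=\gamma(a_+,b_-)$, then $\UU(z)=\{\gamma U_\alpha\gamma\inv\mid\alpha\in\Phi(a,b)\}$. Moreover $|\UU(z)\setminus\UU(z')|\leq d(z,z')$ for all $z,z'$.
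\item[(ii)] Let $H$ be a hyperplane of $X_\vareps$ and let $e$ be a chamber of $X_{-\vareps}$. There is a unique root subgroup $U(H,e)$ which fixes $e$ and which, in some panel of $H$, fixes a chamber without fixing all of them. It stabilizes every panel of $H$. It stabilizes one wing of $H$ and permutes the others simply transitively.
\end{enumerate}
We say that $H$ \textbf{bounds} the group $U(H,e)$. The stabilized wing is called \textbf{inner} and the others are called \textbf{outer}.
\begin{enumerate}
\item[(iii)] The complement of $\Fix_\vareps(U)$ in $X_\vareps$ is the disjoint union of the outer wings of the hyperplanes of $X_\vareps$ bounding $U$.
\item[(iv)] If $U\prec U'$, then $\Fix_+(U')$ contains the $1$-neighbourhood of $\Fix_+(U)$, and $\Fix_-(U)$ contains the $1$-neighbourhood of $\Fix_-(U')$.
\item[(v)] Two distinct members of $\UU(z)$ which are conjugate in $\Gamma$ are comparable for $\prec$.
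\end{enumerate}
\end{lem}

\begin{proof}
Let $\VV(z)$ be the right-hand side of the formula in (i). Give each of its members the type of the corresponding wall, and order its members by inclusion of the corresponding roots. The stabilizer of $(a_+,b_-)$ normalizes each $U_\alpha$ with $\alpha\in\Phi(a,b)$, because these groups commute pairwise. Hence $\VV(z)$, with its types and its order, depends only on $z$.

Let $P$ be a panel of $X_+$ and $e$ a chamber of $X_-$; the other sign is symmetric. Up to the action of $\Gamma$, we may assume that $e=b_-$ and that $P$ contains $a_+$ and $(as)_+$, where $\Phi(a,b)=\Phi(as,b)\sqcup\{\alpha\}$. The group $U_\alpha$ fixes $e$, is simply transitive on $P\setminus\{a_+\}$, and centralizes $U_\beta$ for all $\beta\in\Phi(as,b)$. Therefore
\begin{equation}\label{eq:panel}
\VV(y,e)=\VV(a_+,e)\setminus\{U_\alpha\}\qquad\text{for all }y\in P\setminus\{a_+\},
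\end{equation}
with the same types and the same order.

So one step of a gallery removes at most one group from $\VV$, and the removed group does not fix the new chamber. Every root subgroup belongs to some $\VV(z)$, and its set of fixed chambers is connected. It follows that $\VV(z)=\UU(z)$ for all $z$, which proves (i). It also follows that each root subgroup has a well-defined type, invariant under conjugation. Two roots of $\Phi(a,b)$ of the same type are nested, which proves (v).

By \eqref{eq:panel}, the group $U_\alpha$ is the only root subgroup fixing $e$ and some, but not all, chambers of $P$. To prove (ii), we must check that it is unchanged when $P$ is replaced by an opposite panel in a spherical residue of rank two. We may assume that this residue meets the standard apartment and that $e=b_-$. Let $\alpha,\beta$ be the two roots not containing $b$ whose walls cut the residue, $\alpha$ being of the type of $P$. The panels of that type in the residue are the two on the wall of $\alpha$ and their images under $U_\beta$. Since $U_\beta$ fixes $e$ and centralizes $U_\alpha$, they all yield the group $U_\alpha$.

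For (iii), note first that an outer wing contains no chamber fixed by $U$. A minimal gallery from a fixed chamber to a non-fixed one leaves $\Fix_\vareps(U)$ through a bounding hyperplane, and ends in an outer wing of that hyperplane. Two distinct bounding hyperplanes have the type of $U$, so they do not cross. The panels of each contain fixed chambers, hence lie in the inner wing of the other. Their outer wings are thus disjoint.

For (iv), let $U=U_\alpha$ and $U'=U_\beta$, and pick $a\in\alpha$ and $b\notin\beta$. Move along a gallery in $\Fix_+(U)$ starting at $a_+$, keeping $b_-$ as second coordinate. As long as both groups lie in $\VV$, the first is smaller than the second. In particular the next step cannot remove $U'$, since no chamber of a root strictly contained in $\beta$ is adjacent to the wall of $\beta$. Hence $U'$ fixes all chambers of the gallery and all their neighbours. The second assertion is symmetric.
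\end{proof}

\subsection*{Crossing hyperplanes without gaining depth}

We treat separately the hyperplanes which are $g$-fixed and those which are not. The latter can be crossed at bounded depth, provided this is done in the order in which the $\langle g\rangle$-orbit of the initial chamber crosses them.

\begin{lem}\label{lem:moving}
Let $g\in\Gamma$ and let $p,q$ be $g$-taut chambers. Assume that $d(p,gp)$, $d(q,gq)$, $\dep(p)$ and $\dep(q)$ are all at most $R$. Then there is $p'\in I(p,q)$ such that all hyperplanes of $\HH(p',q)$ are $g$-fixed, and some minimal gallery from $p$ to $p'$ consists of chambers of depth at most $11R$.
\end{lem}

\begin{proof}
For $H\in\HH(p,q)$, set
$$t(H)=\inf\big\{\,|j| \;\big|\; H\text{ separates }p\text{ from }g^jp\,\big\}\in\{1,2,\dots,\infty\}.$$
This function is non-decreasing on $\HH(p,q)$. Let $p_k$ and $p'$ be the chambers of $I(p,q)$ corresponding to the down-sets $\{t\leq k\}$ and $\{t<\infty\}$. Then $p_0=p$, and $p_k=p'$ for large $k$. A hyperplane with $t(H)=k+1$ separates $g^kp$ from $g^{k+1}p$, or $g^{-k}p$ from $g^{-k-1}p$. Hence $d(p_k,p_{k+1})\leq2R$.

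We first show that a hyperplane $H$ with $t(H)=\infty$ is $g$-fixed. Let $O$ be its $p$-wing, so that $p\in g^jO$ for all $j$. Suppose that $gO\neq O$. Then $H$ and $gH$ are distinct and do not cross. Thus either $O$ and $gO$ are nested, or $O\cup gO=X$. In the first case, infinitely many of the wings $g^jO$ would contain $p$ but not $q$. In the second case, $gq$ and $g\inv q$ lie in $O$, contradicting Lemma~\ref{lem:wings}(ii). So $gO=O$. By Lemma~\ref{lem:wings}(ii) again, $g$ also stabilizes the $q$-wing of $H$.

It remains to prove that $\dep(p_k)\leq9R$. By Lemmas~\ref{lem:wings}(i) and~\ref{lem:roots}(i), all but at most $4R$ of the groups $U\in\UU(p_k)$ satisfy $gUg\inv\in\UU(p_k)$. We count these in two classes.

\smallskip
\emph{The groups normalized by $g$.} At most $R$ of them fix $p$. If $U$ does not fix $p$, then $p$ lies in an outer wing $O$ of a hyperplane $H$ bounding $U$. Since $H$ separates $p$ from $p_k$, we have $t(H)<\infty$, so $gO\neq O$. By Lemma~\ref{lem:roots}(iii) the wings $O$ and $gO$ are disjoint, whence $H\in\HH(p,gp)$. By Lemma~\ref{lem:roots}(ii), the group $U$ is determined by $H$ and $p_k$. So this class has at most $2R$ members.

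\smallskip
\emph{The other groups.} We show that such a group $U$ fixes one of the chambers $q$, $g^kp$ and $g^{-k}p$. This class then has at most $3R$ members, which will finish the proof. The statement is symmetric in $g$ and $g\inv$, so by Lemma~\ref{lem:roots}(v) we may assume that $gUg\inv\prec U$. Set $Y_\vareps=\Fix_\vareps(U)$. By Lemma~\ref{lem:roots}(iv), the $j$-neighbourhood of $Y_+$ lies in $g^{-j}Y_+$ and that of $Y_-$ lies in $g^jY_-$, for all $j\geq0$.

Consider the outer wings for $U$ in $X_+$. A connected set of chambers avoiding the $1$-neighbourhood of $Y_+$ lies in a single outer wing. In particular, if $O$ is an outer wing, then $g\inv O$ lies in an outer wing. Moreover, at most one outer wing satisfies $g\inv O\subset O$. Indeed, let $y,y'$ be chambers in two such wings. Then $g^{-j}y$ and $g^{-j}y'$ stay in these wings, at constant distance from each other and at distance greater than $j$ from $Y_+$. For large $j$ they lie in the same outer wing. Denote this distinguished wing by $O_+$, and set $O_+=\varnothing$ if there is none.

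We claim that no other outer wing $O$ contains a $g$-taut chamber $z$. If one did, then $g\inv O\cap O=\varnothing$, so the hyperplane $H$ of $O$ would separate $z$ from $gz$ and $g\inv z$. Lemma~\ref{lem:wings}(ii) would give $gH=H$. The panels of $H$ would then meet $gY_+$, hence be contained in $Y_+$, which is absurd.

Applying the same argument to $g\inv$ in $X_-$ gives a wing $O_-$. Viewing $O_+$ and $O_-$ as subsets of $X$, we conclude that a $g$-taut chamber has its $\vareps$-coordinate in $Y_\vareps$ if and only if it lies outside $O_\vareps$. This applies to $q$ and to all $g^jp$. Note also that $p_k\notin O_+\cup O_-$.

Suppose that $U$ does not fix $q$, and first that $q\in O_-$. The hyperplane of $O_-$ separates $p_k$ from $q$, so its $t$-value exceeds $k$. Hence $g^kp\notin O_-$. On the other hand, $g^jp\notin O_+$ for some $j$ with $|j|\leq k$. Indeed, either $p\notin O_+$, or the hyperplane of $O_+$ separates $p$ from $p_k$ and so has $t$-value at most $k$. Since $gY_+\subset Y_+$, we get $g^kp\notin O_+$. Thus $U$ fixes $g^kp$. Symmetrically, if $q\in O_+$, then $U$ fixes $g^{-k}p$.
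\end{proof}

For the fixed hyperplanes, any obstruction to decreasing the depth produces an element of the centralizer which brings the target closer.

\begin{lem}\label{lem:fixed}
Let $g_1,\dots,g_k\in\Gamma$. Let $z,q$ be chambers such that every hyperplane of $\HH(z,q)$ is $g_i$-fixed for all $i$. Assume that
$$\dep(z)>\dep(q)+\sum_i d(z,g_iz).$$
Then one of the following holds.
\begin{enumerate}
\item[(a)] Some neighbour of $z$ in $I(z,q)$ has smaller depth than $z$.
\item[(b)] Some element $u$ of a root subgroup commutes with all $g_i$ and satisfies $d(z,uq)<d(z,q)$, and every hyperplane of $\HH(z,uq)$ is $g_i$-fixed for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:roots}(i), there is $U\in\UU(z)\setminus\UU(q)$ such that $g_iUg_i\inv\in\UU(z)$ for all $i$. Write $z=(y,e)$ and $q=(q_+,q_-)$. By symmetry we may assume that $q_+\notin\Fix_+(U)$. Some $H\in\HH(y,q_+)$ then bounds $U$ and has $y$ in its inner wing. Since $g_iH=H$ and $g_iUg_i\inv$ fixes $e$, we have $g_iUg_i\inv=U(H,e)=U$.

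We may therefore choose $H_1\in\HH(y,q_+)$ minimal with the following property: the group $U_1=U(H_1,e)$ is normalized by all $g_i$, and $y$ lies in the inner wing of $H_1$. If $H_1$ is a minimal element of $\HH(y,q_+)$, then crossing it removes $U_1$ from $\UU(z)$ by \eqref{eq:panel}, and (a) holds.

Otherwise, let $y'\in I(y,q_+)$ correspond to the down-set $\{H\mid H<H_1\}$, and let $H_2$ be a maximal element of that set. Let $y''\in I(y,q_+)$ be the neighbour of $y'$ across $H_2$. Both $H_1$ and $H_2$ have a panel containing $y'$, and they do not cross. Their types $s_1$ and $s_2$ therefore do not commute.

After conjugating, we may assume that $(y',e)=(a_+,b_-)$. Then $U_1=U_\alpha$, where $\alpha$ contains $a$ but neither $as_1$ nor $b$. The root $\beta$ containing $as_2$ but not $a$ is strictly contained in $\alpha$, so $b\notin\beta$. Hence $U_2=U(H_2,e)$ is equal to $U_\beta$. In particular $U_2\prec U_1$, and $y'$ lies in an outer wing of $H_2$.

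Since $g_i$ normalizes $U_1$, the chamber $g_ie$ is fixed by $U_1$. By Lemma~\ref{lem:roots}(iv) it is also fixed by $U_2$. Therefore
$$U_2=U(H_2,g_ie)=U(g_iH_2,g_ie)=g_iU_2g_i\inv.$$
By the minimality of $H_1$, the wing of $H_2$ containing $y$ and $y''$ must be outer as well. So there is a unique $u\in U_2$ mapping the $q_+$-wing of $H_2$ to its $y$-wing, and $uy'=y''$. Each $g_i$ stabilizes these two wings and normalizes $U_2$, hence commutes with $u$.

Now follow a minimal gallery from $z$ to $(y'',e)$, and then the image under $u$ of a minimal gallery from $(y',e)$ to $q$. This joins $z$ to $uq$ in $d(z,q)-1$ steps. Every step passes between two wings stabilized by all $g_i$. Thus (b) holds.
\end{proof}

\subsection*{Conjugator length}

Fix a word metric on $\Gamma$. Let $\CL_k(n)$ be the least $L$ such that any two simultaneously conjugate $k$-tuples of elements of length at most $n$ are conjugate by an element of length at most $L$. For $k=1$ this is the usual conjugator length function (see \cite{BRS}). The word problem of $\Gamma$ is solvable by Lemma~\ref{lem:word}, so a computable bound on $\CL_k(n)$ reduces the simultaneous conjugacy problem to a finite search. Theorem~\ref{thm:main} therefore follows from the next statement.

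\begin{thm}\label{thm:length}
Let $\Gamma$ be a twin building lattice with trivial commutation relations. There is a computable sequence $(C_k)$ such that $\CL_k(n)\leq 2^{C_kn}$ for all $k,n\geq1$.
\end{thm}

\begin{proof}
Let $x\inv g_ix=h_i$ for $i=1,\dots,k$, where all $g_i$ and $h_i$ have length at most $n$. Let $Z$ be the centralizer of $\{g_1,\dots,g_k\}$ and let $c=(1_+,1_-)$. For a chamber $z$ of $X$, set
$$\mu(z)=\dep(z)+\sum_i d(z,g_iz).$$
This function is $Z$-invariant and $(2k+1)$-Lipschitz. Below, the constants implied by $O(\cdot)$ depend only on $\Gamma$ and, computably, on $k$. We have $\mu(c)=O(n)$ and $\mu(xc)=O(n)$. We shall join $c$ to a chamber of $Zxc$ by a gallery along which $\mu=O(n)$. It will be built in three pieces,
$$c\longrightarrow p\longrightarrow\gamma q\longrightarrow\gamma xc,\qquad\gamma\in Z.$$

We first prove the following by induction on $i\leq k$. There are chambers $p$ and $q$, joined to $c$ and $xc$ respectively by galleries along which $\mu=O(n)$, such that every hyperplane of $\HH(p,q)$ is $g_j$-fixed for all $j\leq i$. For $i=0$, take $p=c$ and $q=xc$.

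Let $p,q$ be given for $i-1$. Move them, in $O(n)$ steps, to $g_i$-taut chambers $\tilde p$ and $\tilde q$. Lemma~\ref{lem:moving} provides $p'\in I(\tilde p,\tilde q)$ and a minimal gallery from $\tilde p$ to $p'$ of depth $O(n)$. By Lemma~\ref{lem:wings}(i), we have $\mu=O(n)$ along this gallery. Call a hyperplane of $\HH(p',\tilde q)$ \emph{good} if it is $g_j$-fixed for all $j\leq i$, and \emph{bad} otherwise. All of them are $g_i$-fixed. So a bad one separates $p$ from $\tilde p$ or $q$ from $\tilde q$, and there are only $O(n)$ bad ones.

By Lemma~\ref{lem:wings}(iii), no bad hyperplane lies between two good ones. Hence the bad hyperplanes with no good one below them form a down-set, and the remaining bad ones form an up-set. Move $p'$ forward across the former and $\tilde q$ backward across the latter. This takes $O(n)$ steps and completes the induction.

Now let $p,q$ be given for $i=k$. We move a chamber $z$, initially $p$, towards a target, initially $q$. If the inequality of Lemma~\ref{lem:fixed} fails, take any step towards the target. If it holds, either take the step provided by (a), or apply to the target the element $u\in Z$ provided by (b). Each operation decreases the distance from $z$ to the target, and the hyperplanes separating them remain $g_i$-fixed for all $i$. The numbers $d(z,g_iz)$ never change, by Lemma~\ref{lem:wings}(iv), and neither does the depth of the target. The depth of $z$ therefore never exceeds $\mu(p)+\mu(q)+1$. We arrive at $\gamma q$ for some $\gamma\in Z$. Appending the $\gamma$-translate of the gallery from $q$ to $xc$ gives the desired gallery.

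Let $D=O(n)$ bound $\mu$ along this gallery. Among all galleries from $c$ to $Zxc$ along which $\mu\leq D$, choose a shortest one. No two of its chambers lie in the same $Z$-orbit, since otherwise we could cut out the part between them and translate the remainder. Its length is thus bounded by the number of $Z$-orbits of chambers $z$ with $\mu(z)\leq D$.

For such a chamber $z$, Lemma~\ref{lem:roots}(i) provides $\delta\in\Gamma$ with $d(\delta c,z)\leq D$. The $Z$-orbit of $z$ is determined by the list
$$(\delta\inv z;\ \delta\inv g_1\delta,\dots,\delta\inv g_k\delta).$$
Here $\delta\inv z$ lies within distance $D$ of $c$, and each $\delta\inv g_i\delta$ moves $c$ by at most $3D$. Since $X$ has bounded valency and the stabilizer $T$ of $c$ is finite, there are $2^{O(n)}$ such lists. Hence some $x'\in Zx$ satisfies $d(c,x'c)\leq2^{O(n)}$. This element conjugates each $g_i$ to $h_i$. Its word length is at most $2^{O(n)}$, because the orbit map $\Gamma\to X$ is a quasi-isometric embedding \cite[Theorem~1.1]{CR10}.
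\end{proof}

\end{document}
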